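\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\begin{document}

\title{\textbf{Hydrodynamic Reductions of the Mikhal\"{e}v System: the Heat Hierarchy and Beyond}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study hydrodynamic reductions of the Mikhal\"{e}v system with multiple roots. When the algebra of velocity matrices has one generator, we give the general solution by a contour integral. This extends Pavlov's linearisation by the Heat hierarchy to all such reductions. Then we construct explicit reductions outside this class, governed by Schr\"{o}dinger operators with potentials rational in the spectral parameter. Near generic points they contain all solutions of the first class. The smallest of them has twelve components and one root. It has a solution which belongs to no diagonalisable or regular reduction with any number of components.
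\end{abstract}

\tableofcontents

\section{Introduction}

The method of hydrodynamic reductions \cite{FK} replaces a three-dimensional quasilinear system by pairs of two-dimensional ones, which in the diagonalisable case are solved by Tsarev's Generalised Hodograph Method \cite{Tsar}. For the Mikhal\"{e}v system \cite{Mikh}
\begin{equation}
a_{1,t}=a_{2,x},\qquad a_{1,y}+a_{1}a_{2,x}=a_{2,t}+a_{2}a_{1,x},  \label{mikh}
\end{equation}
an $N$ component \textit{reduction} consists of two commuting systems
\begin{equation}
R_{t}=V(R)R_{x},\qquad R_{y}=W(R)R_{x}  \label{red}
\end{equation}
and functions $a_{1}(R),a_{2}(R)$ which send every common solution to a solution of (\ref{mikh}). Eigenvalues of $V$ are called roots. The reduction is \textit{regular} if $V$ has one Jordan block for each root.

Diagonal reductions are described in \cite{P03}. Kodama and Konopelchenko \cite{KK} found, for each $N$, one reduction with a single Jordan block. Following \cite{KO}, Pavlov \cite{P18} linearised it to the Heat hierarchy and obtained particular solutions of (\ref{mikh}). Xue and Ferapontov \cite{XF} computed the single block reductions for $N=2,3$, and blocks of size two appear in \cite{FP}. Arsie, Lorenzoni, Perletti and van Gemst \cite{ALPG} identified the reductions of the associated hydrodynamic chain with the Lorenzoni--Magri systems \cite{LM} of a Nijenhuis operator, and showed that all regular Jordan types occur. A hodograph method for regular systems is given in \cite{LPG}, and a linearly degenerate family is integrated in quadratures in \cite{BKM}.

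We call a reduction \textit{monogenic} if the unital algebra $\mathbb{C}[V,W]$ has one generator for a dense set of points $R$. This holds if $V,W$ are simultaneously diagonalisable, or if $W$ is a polynomial in $V$, as it is in the regular case. So all reductions mentioned above are monogenic. We have two main results.

\begin{itemize}
\item All monogenic reductions are solved by one formula. Near a generic point, every solution of (\ref{mikh}) which they produce is given by the critical value of an explicit integral. The integral satisfies a linear system, which in the case of \cite{P18} is the Heat hierarchy.

\item There are further reductions, and they give \textit{strictly more solutions}. We construct a sequence of them without arbitrary functions. It contains the solutions of all monogenic reductions near generic points, and also solutions of the Hunter--Saxton equation which no monogenic reduction contains.
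\end{itemize}

In Section \ref{sec:chain} we relate monogenic reductions to the chain. In Section \ref{sec:hodo} we list the reductions of the chain and solve their Cauchy problem. In Section \ref{sec:new} we construct the new reductions, and in Section \ref{sec:hs} we prove that they give new solutions. The remaining questions are stated in the Conclusion.

\section{The Hydrodynamic Chain and Monogenic Reductions}

\label{sec:chain}

All functions are holomorphic and all statements are local. For a Laurent series $h$ in $\lambda$, we denote by $h_{+}$ its part with non-negative powers, by $h_{-}$ the rest, and by $h_{k}$ the coefficient of $\lambda^{-k}$. Put
\[
c=\sum_{k\geq 1}c_{k}\lambda^{-k},\qquad e^{c}=1+\sum_{k\geq 1}a_{k}\lambda^{-k},\qquad w=c_{x},\qquad A^{(n)}=(\lambda^{n-1}e^{c})_{+}.
\]
Throughout, $\tau$ stands for $t$ or $y$, and $A$ stands for $A^{(2)}=\lambda+a_{1}$ or $A^{(3)}=\lambda^{2}+a_{1}\lambda+a_{2}$, respectively. The first two commuting flows of the chain \cite{P03} are
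\begin{equation}
c_{\tau}=(Aw)_{-}=Aw-A_{x}.  \label{chain}
\end{equation}
They imply (\ref{mikh}), which in the variables $c_{1}=a_{1}$, $c_{2}=a_{2}-\frac12 a_{1}^{2}$ reads
\begin{equation}
c_{1,t}=c_{2,x}+a_{1}c_{1,x},\qquad c_{1,y}=c_{2,t}+a_{2}c_{1,x}.  \label{mc}
\end{equation}
System (\ref{mikh}) says that the vector fields $X=\partial_{t}-A^{(2)}\partial_{x}$ and $Y=\partial_{y}-A^{(3)}\partial_{x}$ commute, i.e. $YA^{(2)}=XA^{(3)}$. Differentiating in $x$, we also get
\begin{equation}
YA_{x}^{(2)}=XA_{x}^{(3)}.  \label{div}
\end{equation}

Consider any reduction (\ref{red}). Commutativity implies $VW=WV$, and by the Cauchy--Kovalevskaya theorem any curve $R(x)$ is the initial value of a common solution. Put $L=V-a_{1}$. Then (\ref{mc}) gives
\[
dc_{1}\circ L=dc_{2},\qquad dc_{1}\circ W=dc_{1}\circ A^{(3)}(L).
\]
Introduce the 1-form $\omega=dc_{1}\circ(\lambda-L)^{-1}$. It satisfies $\omega\circ L=(\lambda\omega)_{-}$ and, because $W$ commutes with $L$, also $\omega\circ W=\omega\circ A^{(3)}(L)$. Hence on every solution
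\begin{equation}
\omega(R_{\tau})=(A\,\omega(R_{x}))_{-}=A\,\omega(R_{x})-A_{x}.  \label{om}
\end{equation}
Thus $\omega(X)=-A_{x}^{(2)}$ and $\omega(Y)=-A_{x}^{(3)}$, so $d\omega(X,Y)=0$ by (\ref{div}). Since $R_{x}$ is arbitrary, for all vectors $\xi$ we have
\[
d\omega(\xi,T\xi)=0,\qquad T=(V-A^{(2)})^{-1}(W-A^{(3)}).
\]
Polarisation gives $d\omega(T\xi,\eta)=d\omega(\xi,T\eta)$. So $d\omega(T^{i}\xi,T^{j}\xi)$ is both symmetric and skew in $i,j$. Therefore $d\omega$ vanishes on each subspace $\mathbb{C}[T]\xi$.

Suppose that $\mathbb{C}[V,W]$ has one generator at $R$. Then it is a direct sum of algebras $\mathbb{C}[\epsilon]/\epsilon^{n_{i}}$, in which $(V,W)=p_{i}+p_{i}^{\prime}\epsilon+\dots$. The points $p_{i}\in\mathbb{C}^{2}$ are distinct, and $p_{i}^{\prime}\neq 0$ when $n_{i}>1$. An element generates the algebra if its constant terms are distinct and its $\epsilon$-coefficients are non-zero when $n_{i}>1$. Hence $T$ is defined and is a generator, unless the point $(A^{(2)},A^{(3)})$ lies on a line $p_{i}p_{j}$, on a line $p_{i}+\mathbb{C}p_{i}^{\prime}$, or on a vertical line through some $p_{i}$. This point runs over a parabola, so only finitely many $\lambda$ are excluded.

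For a monogenic reduction it follows by continuity that $d\omega$ vanishes on the span of $\xi,V\xi,W\xi$ everywhere. So the pull-back of $\omega$ to any solution is closed. By (\ref{om}) its primitive solves (\ref{chain}). We have proved

\medskip
\textbf{Lemma 1}: \textit{Every solution of} (\ref{mikh}) \textit{given by an $N$ component monogenic reduction extends to a solution of} (\ref{chain}) \textit{for which $w$ is a rational function of $\lambda$ of degree at most $N$.}

\section{The Extended Hodograph Method}

\label{sec:hodo}

\subsection{The General Reduction of the Chain}

An $N$ component \textit{reduction of the chain} is a sequence of functions $c_{k}(R)$ of $R=(c_{1},\dots,c_{N})$ such that $dc_{k+1}=dc_{k}\circ L$ for all $k$ and some matrix $L(R)$. Equivalently,
\begin{equation}
dc\circ L=\lambda\,dc-dc_{1}.  \label{L}
\end{equation}
Then (\ref{chain}) restricts to the commuting systems $R_{\tau}=A(L)R_{x}$. Additive constants in the $c_{k}$ do not affect (\ref{L}), so in listing the reductions we may assume $c(0)=0$.

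Let $f_{j}$ and $f_{ij}$ be the first and second derivatives of $c_{N+1}$, with $f_{0}=f_{i0}=0$. Then $\det(\lambda-L)=\lambda^{N}-\sum f_{j}\lambda^{j-1}$. Since the form $dc_{N+2}=\sum(f_{j-1}+f_{j}f_{N})dc_{j}$ is closed,
\[
f_{i-1,j}=f_{i,j-1}+f_{j}f_{iN}-f_{i}f_{jN}.
\]
Descending from $i=N$, we express every $\partial f_{j}/\partial c_{i}$ as a universal polynomial in the $f_{k}$ and $\partial f_{k}/\partial c_{N}$. So the Taylor series of the $f_{j}$, and hence the reduction, are determined by the restriction of $\det(\lambda-L)$ to the $c_{N}$-axis.

Now we construct the reductions. Let $G(s,\lambda)$ be holomorphic for small $s$ and $\rho\leq|\lambda|\leq\infty$, with
\begin{equation}
G(s,\infty)=0,\qquad G_{s}=\frac{B(s,\lambda)}{P(s,\lambda)}.  \label{G}
\end{equation}
Here $P$ is a monic polynomial of degree $N$ in $\lambda$ with roots in $|\lambda|<\rho$, and $B$ is a polynomial of lower degree, coprime to $P$ at $s=0$. Their coefficients are holomorphic in $s$. Substitute a small polynomial $q=q_{0}+\dots+q_{N-1}\lambda^{N-1}$ for $s$, and split the Laurent series on the circle $|\lambda|=\rho$:
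\begin{equation}
c=G(q(\lambda),\lambda)_{-},\qquad g=G(q(\lambda),\lambda)_{+}.  \label{par}
\end{equation}
A matrix version of this substitution describes the symmetries of regular Nijenhuis operators in \cite{BKM}.

By Rouch\'{e}'s theorem $P(q(\lambda),\lambda)$ has $N$ zeros in the disc. Let $\chi(\lambda)$ be the monic polynomial with these zeros. The differential $dc=(G_{s}\,dq)_{-}$ is a sum of principal parts at these zeros, so $\chi\,dc$ is a polynomial in $\lambda$. This is a linear recurrence of order $N$ for the $dc_{k}$.

If $dc_{1},\dots,dc_{N}$ vanish on a vector $\delta q$ at $q=0$, then so does $dc$. Hence $P$ divides $B\,\delta q$, and $\delta q=0$. So $c_{1},\dots,c_{N}$ are coordinates, and the recurrence is (\ref{L}) with $L$ the companion matrix of $\chi$.

On constant polynomials $q=s$ we have $c=G(s,\lambda)$ and $\chi=P(s,\lambda)$. If $B=1$ and $G(0,\lambda)=0$, this curve is the $c_{N}$-axis and $c_{N}=s$. Together with uniqueness, this gives

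\medskip
\textbf{Theorem 1}: \textit{Germs of $N$ component reductions of the chain at $c=0$ are in one-to-one correspondence with monic polynomials $P(s,\lambda)$ of degree $N$ in $\lambda$ whose coefficients are holomorphic germs at $s=0$. The reduction is given by} (\ref{par}) \textit{with $G=\int_{0}^{s}ds/P$.}

\medskip
Roots are allowed to collide at the base point. The reductions with a single root are exactly those with $P=(\lambda-\nu(s))^{N}$. Thus for every $N$ they depend on one function $\nu$. The case of \cite{KK,P18} is $\nu=0$.

\subsection{The Cauchy Problem}

For any $G$ as in (\ref{G}), put $H(s,\lambda)=\int_{0}^{s}e^{-G}ds$ and, with $c$ given by (\ref{par}),
\begin{equation}
S(q;x,t,y)=\frac{1}{2\pi i}\oint_{|\lambda|=\rho}e^{c}\left[x+\lambda t+\lambda^{2}y-H(q(\lambda),\lambda)\right]d\lambda.  \label{S}
\end{equation}
As in \cite{KK}, the hodograph relations will be the equations of a critical point. Denote the integrand by $\Theta$, and let $d$ act on $q$ only. Then $d\Theta=\Theta\,dc-e^{-g}dq$, and the last term is holomorphic in the disc. By (\ref{L}),
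\[
dS=\frac{1}{2\pi i}\oint\Theta\,dc\,d\lambda,\qquad dS\circ L=d\left(\frac{1}{2\pi i}\oint\lambda\Theta\,d\lambda\right)-S\,dc_{1}.
\]
So $S$ satisfies the linear system
\begin{equation}
d(dS\circ L)=dc_{1}\wedge dS.  \label{lin}
\end{equation}
At a critical point of $S$ with Hessian $\gamma$, this says that $\gamma(L\xi,\eta)=\gamma(\xi,L\eta)$.

Let $t=y=0$ and $q=x$. Then $\Theta$ and $dc$ are holomorphic outside the circle, and both are $O(\lambda^{-1})$. Hence $dS=0$. Since the coefficients of $x,t,y$ in $S$ are $a_{1},a_{2},a_{3}$, differentiation along this curve gives $\gamma(R_{x},\cdot)=-da_{1}$. Therefore $\gamma(L^{k}R_{x},\cdot)=-dc_{k+1}$, and $\gamma$ is non-degenerate.

So the critical point continues uniquely to a function $R(x,t,y)$. We have $da_{n}=(A^{(n)}dc)_{1}=da_{1}\circ A^{(n)}(L)$. Differentiating $dS=0$ in $x$ and in $\tau$, we find
\[
\gamma(R_{\tau},\cdot)=-da_{1}\circ A(L)=\gamma(R_{x},A(L)\,\cdot)=\gamma(A(L)R_{x},\cdot).
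\]
Thus $R_{\tau}=A(L)R_{x}$. The critical value $\Phi$ has $\Phi_{x}=a_{1}$ and $\Phi_{t}=a_{2}$.

Finally, take a non-constant solution from Lemma 1. Move the origin to a point where the degree of $w$ is maximal, so that its reduced numerator and monic denominator are holomorphic. After a shift of $c_{3},c_{4},\dots$ by constants, $G=c(s,0,0)$ satisfies (\ref{G}). A solution of (\ref{chain}) is determined by its initial value, because its Taylor series is. We have proved

\medskip
\textbf{Theorem 2}: \textit{The critical point of} (\ref{S}) \textit{near $q=0$ solves} (\ref{chain}) \textit{with the initial value $c(x,0,0)=G(x,\lambda)$. The critical value solves the Mikhal\"{e}v equation}
\[
\Phi_{xy}+\Phi_{x}\Phi_{xt}=\Phi_{tt}+\Phi_{t}\Phi_{xx}.
\]
\textit{Near a generic point, every non-constant solution of} (\ref{mikh}) \textit{given by a monogenic reduction is $(\Phi_{x},\Phi_{t})$ for such a function $\Phi$.}

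\medskip
\textbf{Example I}: Let $P=\lambda^{N}$. Then $dc_{N+1}=0$, and (\ref{lin}) is the Heat hierarchy $\partial S/\partial c_{k}=\partial^{k}S/\partial c_{1}^{k}$, as in \cite{P18}. The simplest choice $G=s\lambda^{-N}$ gives $S=xa_{1}+ta_{2}+ya_{3}-a_{N+1}$. For $N=3$ this is the polynomial solution found there.

\section{The Non-Monogenic Reductions}

\label{sec:new}

By Lemma 1, new solutions require a condition weaker than rationality of $w$. We impose rationality of
\[
u=w_{x}+\tfrac12 w^{2}.
\]
Constraints of this kind are known as differential, or higher-order, reductions \cite{MAS,P03,FNR}. They lead to energy-dependent Schr\"{o}dinger operators. The resulting equations are not of hydrodynamic type, and our task is to bring them to the form (\ref{red}).

\subsection{The Auxiliary Linear System}

Put $\nabla_{\tau}^{j}=\partial_{\tau}-A\partial_{x}-jA_{x}$. By (\ref{mikh}) and (\ref{div}), $[\nabla_{t}^{j},\nabla_{y}^{j}]=[\partial_{t},\partial_{y}]$. By (\ref{chain}), $\nabla_{\tau}^{j}=e^{-jc}\nabla_{\tau}^{0}e^{jc}$. Since $\nabla_{\tau}^{1}\partial_{x}=\partial_{x}\nabla_{\tau}^{0}$, we obtain
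\begin{equation}
\nabla_{\tau}^{j+1}(\partial_{x}+jw)=(\partial_{x}+jw)\nabla_{\tau}^{j}.  \label{inter}
\end{equation}

Fix $M\geq 4$. Adjoin to the chain a polynomial $D=\lambda^{M}+D_{1}\lambda^{M-1}+\dots+D_{M}$ and a series $\zeta=\sum_{k\geq 1}\zeta_{k}\lambda^{-k}$, which evolve by
\begin{equation}
D_{\tau}=D\,(AD_{x}/D)_{-},\qquad \zeta_{\tau}=(A\zeta_{x}-\tfrac12 A_{x}\zeta)_{-}.  \label{Dz}
\end{equation}
The first right-hand side is the remainder of $AD_{x}$ modulo $D$.

We regard $\partial_{t},\partial_{y}$ as derivations of the ring of polynomials in $c_{k},D_{k},\zeta_{k}$ and their $x$-derivatives. They commute. Indeed, (\ref{Dz}) says that $\nabla_{\tau}^{j}h$ is a polynomial in $\lambda$, for $h=\log(D/\lambda^{M})$, $j=0$, and for $h=\zeta$, $j=-\frac12$. So $[\partial_{t},\partial_{y}]h=[\nabla_{t}^{j},\nabla_{y}^{j}]h$ is both a polynomial and $O(\lambda^{-1})$, and it vanishes.

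Introduce
\[
z=\zeta_{x}-\tfrac12 w\zeta,\qquad v=z_{x}+\tfrac12 wz=\zeta_{xx}-\tfrac12 u\zeta,\qquad E=(Az)_{+}.
\]
Since $(Aw)_{+}=A_{x}$, we have $\nabla_{\tau}^{-1/2}\zeta=-E$. Then (\ref{inter}) gives
\begin{equation}
\nabla_{\tau}^{1/2}z=\tfrac12 wE-E_{x},\qquad \nabla_{\tau}^{3/2}v=\tfrac12 uE-E_{xx}.  \label{zv}
\end{equation}
The series $\zeta=2(e^{c/2}-1)$ is a particular solution of (\ref{Dz}). For it $z=w$, $v=u$ and $E=A_{x}$. In particular,
\begin{equation}
u_{\tau}=Au_{x}+2A_{x}u-A_{xxx}.  \label{u}
\end{equation}

Let $\mathcal{I}$ be the ideal generated by the coefficients of $(Du)_{-}$ and $(Dv)_{-}$ and by their $x$-derivatives. With the polynomial $K=(AD_{x}/D)_{+}$ we have
\begin{align*}
\nabla_{\tau}^{2}(Du)&=-K\,Du-DA_{xxx},\\
\nabla_{\tau}^{3/2}(Dv)&=-K\,Dv+\tfrac12 E\,Du-DE_{xx}.
\end{align*}
Taking negative parts, we see that both flows preserve $\mathcal{I}$. The weight $-\frac12$ of $\zeta$ was chosen for this purpose: $w$ enters the second equation (\ref{zv}) only through $u$ and the polynomials $A,E$.

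Next we show that finitely many variables form a closed system modulo $\mathcal{I}$. Write $\langle h\rangle=(h_{1},\dots,h_{M})^{T}$, $\mathbf{w}=\langle w\rangle$ and $\mathbf{z}=\langle z\rangle$. Let $\Lambda$ be the companion matrix of $D$:
\[
\Lambda\langle h\rangle=(h_{2},\dots,h_{M},\,-D_{1}h_{M}-\dots-D_{M}h_{1})^{T}.
\]
Modulo $\mathcal{I}$ we have $\langle Av\rangle=A(\Lambda)\langle v\rangle$, and the same holds for $u$. The first equation (\ref{zv}) can be written as
\[
z_{\tau}=Av+\tfrac12 w(Az)_{+}-\tfrac12 z(Aw)_{-}-E_{x}.
\]
Hence, modulo $\mathcal{I}$,
\begin{align}
\mathbf{z}_{\tau}&=A(\Lambda)\mathbf{z}_{x}+Q^{\tau}(\mathbf{w})\mathbf{z},  \label{z}\\
\mathbf{w}_{\tau}&=A(\Lambda)\mathbf{w}_{x}+Q^{\tau}(\mathbf{w})\mathbf{w},  \label{w}
\end{align}
where
\begin{equation}
Q^{\tau}(\mathbf{w})\mathbf{z}=\tfrac12 A(\Lambda)\langle wz\rangle+\tfrac12\left\langle w(Az)_{+}-z(Aw)_{-}\right\rangle.  \label{Q}
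\end{equation}
The only term in (\ref{Q}) with an index above $M$ is $w_{M+1}z_{1}$, in the last component for $\tau=y$. It occurs twice with opposite signs and cancels. So $Q^{\tau}(\mathbf{w})$ is an $M\times M$ matrix, linear and homogeneous in $\mathbf{w}$, with coefficients polynomial in $c_{1},c_{2},D_{k}$.

The functions
\begin{equation}
c_{1},\dots,c_{M-2},\quad w_{M-1},\ w_{M},\quad D_{1},\dots,D_{M},\quad z_{1},\dots,z_{M}  \label{free}
\end{equation}
of $x$ can be chosen arbitrarily on a zero of $\mathcal{I}$. Indeed, the generators have the form $w_{k,x}+\dots$ and $z_{k,x}+\dots$ with $k>M$, where the dots contain only $D$ and the $w_{i},z_{i}$ with $i<k$. So the remaining $w_{k},z_{k}$, and then $c_{k},\zeta_{k}$, are found by successive quadratures.

Consequently, a differential polynomial in (\ref{free}) which lies in $\mathcal{I}$ is zero. Hence the closed $t$- and $y$-flows of the variables (\ref{free}) commute identically. Since $\mathbf{z}$ is arbitrary, the two operators $\partial_{\tau}-A(\Lambda)\partial_{x}-Q^{\tau}(\mathbf{w})$ commute.

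\subsection{The Multi Component Case}

The last two components of (\ref{w}) need not be conservation laws. But $\mathbf{w}$ solves the compatible linear system (\ref{z}), so solutions of the adjoint system supply conservation laws. In two dimensions, a comparable link between the three-wave equations and non-diagonalisable hydrodynamic type systems was found in \cite{Fer}.

The formal adjoints of commuting operators commute. So we may drop $\mathbf{z}$ and adjoin two row vectors $\beta^{1},\beta^{2}\in\mathbb{C}^{M}$ satisfying $\beta_{\tau}=(\beta A(\Lambda))_{x}-\beta Q^{\tau}(\mathbf{w})$. Then
\[
(\beta\mathbf{w})_{\tau}=(\beta A(\Lambda)\mathbf{w})_{x}.
\]
The differential polynomial $(\beta A^{(2)}(\Lambda)\mathbf{w})_{y}-(\beta A^{(3)}(\Lambda)\mathbf{w})_{t}$ has zero $x$-derivative and is linear homogeneous in $\beta$, so it vanishes. Thus we may also adjoin potentials $r^{1},r^{2}$, and the flows still commute. We have
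\begin{equation}
c_{k,x}=w_{k}\quad(k\leq M-2),\qquad r_{x}^{\alpha}=\beta^{\alpha}\mathbf{w}\quad(\alpha=1,2).  \label{elim}
\end{equation}

On the domain $\beta_{M-1}^{1}\beta_{M}^{2}\neq\beta_{M}^{1}\beta_{M-1}^{2}$ these equations determine $\mathbf{w}$ as a linear homogeneous function of $c_{k,x},r_{x}^{\alpha}$. They exchange $w_{M-1},w_{M}$ invertibly for $r_{x}^{1},r_{x}^{2}$, so no differential constraint remains. The commuting flows become
\begin{equation}
\begin{aligned}
c_{k,\tau}&=(A(\Lambda)\mathbf{w})_{k}\quad(k\leq M-2), &\qquad r_{\tau}^{\alpha}&=\beta^{\alpha}A(\Lambda)\mathbf{w},\\
\beta_{\tau}^{\alpha}&=(\beta^{\alpha}A(\Lambda))_{x}-\beta^{\alpha}Q^{\tau}(\mathbf{w}), & D_{\tau}&=D\,(AD_{x}/D)_{-}.
\end{aligned}
\label{H}
\end{equation}
Every right-hand side is linear homogeneous in the first $x$-derivatives of the $4M$ fields. So (\ref{H}) has the form (\ref{red}). As $M\geq4$, the fields include $c_{1},c_{2}$, and their equations give (\ref{mc}).

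In the order $D$, $(c,r)$, $\beta^{1}$, $\beta^{2}$, the matrix $V$ is block triangular. Each diagonal block is similar to $\Lambda+a_{1}$ or to its transpose. Hence $\det(\mu-V)=D(\mu-a_{1})^{4}$. The constraint $D=\lambda^{M}$ is preserved by both flows.

It remains to describe the solutions. Given a solution of (\ref{H}), define $u_{1},\dots,u_{M}$ by $u=w_{x}+\frac12w^{2}$, and the other coefficients by $(Du)_{-}=0$. This rational function agrees with the series $u$ modulo $\mathcal{I}$ and involves only the variables (\ref{free}). So it satisfies (\ref{u}). Equations (\ref{mikh}) and (\ref{u}) are the compatibility conditions of
\begin{equation}
\varphi_{xx}=\tfrac12 u\varphi,\qquad \varphi_{\tau}=A\varphi_{x}-\tfrac12 A_{x}\varphi.  \label{lax}
\end{equation}

In the other direction, let $c$ solve (\ref{chain}) with $u$ rational of degree $n\leq M$. Near a generic point the poles $\lambda_{i}$ of $u$ are holomorphic and have constant orders. The highest pole in (\ref{u}) gives $\lambda_{i,\tau}=A(\lambda_{i})\lambda_{i,x}$. Let $D$ be $\lambda^{M-n}$ times the monic denominator of $u$. Then $\nabla_{\tau}^{0}\log D$ is a polynomial, which is the equation for $D$ in (\ref{Dz}). Since $(Du)_{-}=0$, equation (\ref{w}) holds. We find $\beta^{1},\beta^{2}$ by the Cauchy--Kovalevskaya theorem, with the last two unit rows as initial values, and then $r^{1},r^{2}$ by quadratures. If $\lambda^{M}u$ is a polynomial, we take $D=\lambda^{M}$ and need no genericity.

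Finally, if $w$ is rational of degree at most $N$, then $u$ is rational of degree at most $2N$. With Lemma 1 we have proved

\medskip
\textbf{Theorem 3}: \textit{For every $M\geq 4$, formulas} (\ref{Q}), (\ref{elim}), (\ref{H}) \textit{define a $4M$ component hydrodynamic reduction of the Mikhal\"{e}v system. For $D=\lambda^{M}$ they define a $3M$ component reduction with the single root $a_{1}$. Moreover:}

\begin{enumerate}
\item \textit{On every solution, system} (\ref{lax}) \textit{is compatible, with a potential $u$ rational in $\lambda$.}

\item \textit{Near a generic point, every solution of} (\ref{chain}) \textit{with $u$ rational of degree at most $M$ gives a solution of} (\ref{H}) \textit{with the same $a_{1},a_{2}$. If $\lambda^{M}u$ is a polynomial, this holds near every point, with $D=\lambda^{M}$.}

\item \textit{For $M\geq 2N$, the single reduction} (\ref{H}) \textit{produces, near generic points, all solutions of} (\ref{mikh}) \textit{given by all $N$ component monogenic reductions.}
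\end{enumerate}

\subsection{The Twelve Component Case}

\textbf{Example II}: Let $M=4$ and $D=\lambda^{4}$. The fields are $c_{1},c_{2}$ and two copies of $(r,\beta_{1},\dots,\beta_{4})$. Here $w_{1}=c_{1,x}$ and $w_{2}=c_{2,x}$, while $w_{3},w_{4}$ are found from the two copies of
\[
\beta_{3}w_{3}+\beta_{4}w_{4}=r_{x}-\beta_{1}c_{1,x}-\beta_{2}c_{2,x}.
\]
Formula (\ref{Q}) gives
\[
Q^{t}=\frac12\begin{pmatrix}2w_{1}&0&0&0\\ w_{2}&w_{1}&0&0\\ w_{3}&0&w_{1}&0\\ 0&-w_{3}&-w_{2}&0\end{pmatrix},\quad
Q^{y}=a_{1}Q^{t}+\frac12\begin{pmatrix}2w_{2}&2w_{1}&0&0\\ w_{3}&2w_{2}&w_{1}&0\\ 0&0&0&0\\ 0&0&-w_{3}&0\end{pmatrix}.
\]
With $\delta=\partial_{t}-c_{1}\partial_{x}$, the $t$-flow is
\begin{gather*}
\delta c_{1}=w_{2},\qquad \delta c_{2}=w_{3},\qquad \delta r=\beta_{1}w_{2}+\beta_{2}w_{3}+\beta_{3}w_{4},\\
\delta\beta_{1}=-\tfrac12(\beta_{2}w_{2}+\beta_{3}w_{3}),\qquad \delta\beta_{2}=\beta_{1,x}+\tfrac12(\beta_{2}w_{1}+\beta_{4}w_{3}),\\
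\delta\beta_{3}=\beta_{2,x}+\tfrac12(\beta_{3}w_{1}+\beta_{4}w_{2}),\qquad \delta\beta_{4}=\beta_{3,x}+\beta_{4}w_{1}.
\end{gather*}
It implies $\delta w_{3}=w_{4,x}+w_{1}w_{3}$ and $\delta w_{4}=-w_{2}w_{3}$. The four component system of \cite{P18} has $\delta w_{4}=w_{1}w_{4}$ instead.

\section{The Hunter--Saxton Solution}

\label{sec:hs}

Here we find a solution of the twelve component system which no monogenic reduction produces. Non-rationality of one series $w$ is not enough, because a solution of (\ref{mikh}) has many extensions to the chain. We must exclude all of them.

\subsection{The Construction}

Let $\varphi_{1},\varphi_{2}$ solve
\[
\varphi_{xx}=\frac{m(x)}{\lambda}\varphi,\qquad m(x)=\frac{e^{x}}{1+e^{x}},
\]
with $(\varphi,\varphi_{x})=(1,0)$ and $(0,1)$ at $x=0$, respectively. The ratio $H(x,\lambda)=\varphi_{2}/\varphi_{1}$ is holomorphic for small $x$ and $\frac12<|\lambda|\leq\infty$. It satisfies $H=x+O(\lambda^{-1})$ and $H_{x}=\varphi_{1}^{-2}$.

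We use a nonlinear Riemann--Hilbert problem, as in \cite{MS}:
\[
H(q(\lambda),\lambda)_{+}=x+\lambda t+\lambda^{2}y,\qquad |\lambda|=1.
\]
Here $q$ lies in the Banach algebra of power series with absolutely summable coefficients. The left-hand side is holomorphic in $q$, vanishes at $q=0$, and has the identity as its derivative there. So there is a solution $q$, holomorphic in $(x,t,y)$ on a small polydisc $\Pi$, and $q=x$ for $t=y=0$. Put
\[
\psi=H(q(\lambda),\lambda)=\lambda^{2}y+\lambda t+x+\sum_{k\geq1}\psi_{k}\lambda^{-k},\qquad c=-\log\psi_{x}.
\]
The series $\psi_{x}$ and $q_{x}$ are close to $1$. So $\psi_{\tau}/\psi_{x}=q_{\tau}/q_{x}$ extends to both sides of the circle, and by Liouville's theorem it equals $A$. Differentiating $\psi_{\tau}=A\psi_{x}$ in $x$ gives (\ref{chain}).

For $t=y=0$ we have $c=2\log\varphi_{1}$ and $u=2m/\lambda$. By (\ref{u}), the coefficients $u_{2},u_{3},\dots$ obey linear homogeneous evolution equations, so their Taylor series vanish. Thus $u=u_{1}/\lambda$ on $\Pi$. By Theorem 3, this solution comes from the twelve component reduction. The relation $u_{2}=0$ is the Hunter--Saxton equation \cite{HS}
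\[
(a_{1,t}-a_{1}a_{1,x})_{x}+\tfrac12 a_{1,x}^{2}=0.
\]

\subsection{The Obstruction}

We use the classical monodromy argument for independence of iterated integrals (cf. \cite{Chen}). Put $\epsilon=\lambda^{-1}$. Let $\mathcal{G}_{n}$ be the unipotent group of matrices in $SL_{2}(\mathbb{C}[\epsilon]/\epsilon^{n+1})$ which are upper unitriangular at $\epsilon=0$, where $n\geq1$. The Wronski matrix $\Psi$ of $\varphi_{1},\varphi_{2}$ takes values in $\mathcal{G}_{n}$. On the line $t=y=0$,
\[
\Psi_{11}=e^{c/2},\qquad \Psi_{12}=\psi e^{c/2},\qquad \Psi_{21}=\tfrac12 we^{c/2}.
\]
These formulas make $x$ and $\psi_{k},c_{k},w_{k}$, $1\leq k\leq n$, polynomial coordinates on $\mathcal{G}_{n}\cong\mathbb{C}^{3n+1}$.

The Lie algebra of $\mathcal{G}_{n}$ is generated by $J_{+}$ and $\epsilon J_{-}$, where $J_{\pm}$ are the upper and lower off-diagonal matrix units. So the abelianisation of $\mathcal{G}_{n}$ is $\mathbb{C}^{2}$, with coordinates $(x,w_{1}/2)$. In the variable $\theta=e^{x}$,
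\[
\frac{d\Psi}{d\theta}=\left(\frac{J_{+}}{\theta}+\frac{\epsilon J_{-}}{1+\theta}\right)\Psi,\qquad x=\log\theta,\qquad \frac{w_{1}}{2}=\log\frac{1+\theta}{2}.
\]
The monodromies around $0$ and $-1$ have the images $(2\pi i,0)$ and $(0,2\pi i)$ in $\mathbb{C}^{2}$. Hence the Zariski closure of the monodromy group maps onto the abelianisation. A subalgebra of a nilpotent Lie algebra with this property is the whole algebra, so the closure is $\mathcal{G}_{n}$.

A polynomial which vanishes on $\Psi$ vanishes on all its analytic continuations. Their values at $\theta=1$ form the monodromy group, so the polynomial is zero. Thus $x,\psi_{k},c_{k},w_{k}$ are algebraically independent on the line $t=y=0$.

It follows that the $x$-Wronskian of any finite set of distinct monomials in these functions is not identically zero on $\Pi$. There are countably many such Wronskians. By Baire's theorem they are all non-zero on a dense set. This proves

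\medskip
\textbf{Lemma 2}: \textit{For a dense set of points $(x_{0},t_{0},y_{0})\in\Pi$, the restrictions of $x,\psi_{k},c_{k},w_{k}$, $k\geq 1$, to the line $t=t_{0}$, $y=y_{0}$ are algebraically independent over $\mathbb{C}$.}

\medskip
Now suppose that on some open subset of $\Pi$ our $a_{1},a_{2}$ are given by an $N$ component monogenic reduction. Choose a point of this subset as in Lemma 2. Near it, Lemma 1 gives another extension $\tilde{c}$, with $\tilde{w}$ rational of degree at most $N$. In particular,
\begin{equation}
\det(\tilde{w}_{i+j-1})_{i,j=1}^{N+1}=0.  \label{hankel}
\end{equation}

By (\ref{chain}), the difference $h=\tilde{c}-c$ is annihilated by $X$ and by $Y-\lambda X=\partial_{y}-\lambda\partial_{t}-a_{2}\partial_{x}$. So its leading term has the form $\lambda^{-k}F_{k}(y)$. The series $\lambda^{-k}F_{k}(\psi/\lambda^{2})$, expanded about $y$, has the same leading term and is also annihilated by $X$ and $Y$. Subtracting it and repeating, we obtain the formal identity
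\[
h=\sum_{k}\lambda^{-k}F_{k}(\psi/\lambda^{2}).
\]
On the line $t=t_{0}$, $y=y_{0}$, each $h_{k}$ is therefore a polynomial in $x$ and the $\psi_{j}$ with constant coefficients. Since $\psi_{x}=e^{-c}$, each $\tilde{w}_{k}-w_{k}$ is a polynomial in $x,\psi_{j},c_{j}$. By Lemma 2 the $\tilde{w}_{k}$ are algebraically independent on this line, which contradicts (\ref{hankel}). We have proved

\medskip
\textbf{Theorem 4}: \textit{The twelve component reduction of Example II produces a solution of the Mikhal\"{e}v system which is not given, on any open set, by any monogenic reduction. In particular, it is given by no diagonalisable reduction, no regular reduction and no reduction of the chain, whatever the number of components.}

\section{Conclusion}

We have found two levels of hydrodynamic reductions of the Mikhal\"{e}v system. On the first level $w=-\psi_{xx}/\psi_{x}$ is rational in $\lambda$. It contains all monogenic reductions, and its general solution is the critical value of (\ref{S}). The Heat hierarchy corresponds to a single fixed pole. On the second level only $u$, which is minus the Schwarzian derivative of $\psi$, is required to be rational. This level is realised by the systems (\ref{H}), and it is strictly larger. So regularity of the velocity matrices is a real restriction on the solutions which the method of hydrodynamic reductions can reach.

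We have not proved that the systems (\ref{H}) produce the solutions of \textit{all} hydrodynamic reductions, or that twelve is the least possible number of components in Theorem 4. Our potentials vanish at $\lambda=\infty$, so the Korteweg--de Vries and Camassa--Holm reductions are not covered.

\begin{thebibliography}{99}

\bibitem{ALPG} A. Arsie, P. Lorenzoni, S. Perletti, K. van Gemst, Gibbons--Tsarev type systems and eventual identities, arXiv:2605.13505.

\bibitem{BKM} A.V. Bolsinov, A.Yu. Konyaev, V.S. Matveev, Nijenhuis geometry IV: conservation laws, symmetries and integration of certain non-diagonalisable systems of hydrodynamic type in quadratures, arXiv:2304.10626.

\bibitem{Chen} K.-T. Chen, Iterated path integrals, Bull. Amer. Math. Soc. \textbf{83} (1977) 831--879.

\bibitem{Fer} E.V. Ferapontov, On integrability of $3\times3$ semi-Hamiltonian hydrodynamic type systems which do not possess Riemann invariants, Physica D \textbf{63} (1993) 50--70.

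\bibitem{FK} E.V. Ferapontov, K.R. Khusnutdinova, On the integrability of (2+1)-dimensional quasilinear systems, Comm. Math. Phys. \textbf{248} (2004) 187--206.

\bibitem{FNR} E.V. Ferapontov, V.S. Novikov, I. Roustemoglou, Higher-order reductions of the Mikhalev system, arXiv:2310.20528.

\bibitem{FP} E.V. Ferapontov, M.V. Pavlov, Kinetic equation for soliton gas: integrable reductions, arXiv:2109.11962.

\bibitem{HS} J.K. Hunter, R. Saxton, Dynamics of director fields, SIAM J. Appl. Math. \textbf{51} (1991) 1498--1521.

\bibitem{KK} Y. Kodama, B.G. Konopelchenko, Confluence of hypergeometric functions and integrable hydrodynamic-type systems, Theor. Math. Phys. \textbf{188} (2016) 1334--1357.

\bibitem{KO} B.G. Konopelchenko, G. Ortenzi, Parabolic regularization of the gradient catastrophes for the Burgers--Hopf equation and Jordan chain, J. Phys. A \textbf{51} (2018) 275201.

\bibitem{LM} P. Lorenzoni, F. Magri, A cohomological construction of integrable hierarchies of hydrodynamic type, Int. Math. Res. Not. \textbf{2005}, no. 34, 2087--2100.

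\bibitem{LPG} P. Lorenzoni, S. Perletti, K. van Gemst, The generalised hodograph method for non-diagonalisable integrable systems of hydrodynamic type, arXiv:2410.20925.

\bibitem{MS} S.V. Manakov, P.M. Santini, On the solutions of the second heavenly and Pavlov equations, J. Phys. A \textbf{42} (2009) 404013.

\bibitem{MAS} L. Mart\'{\i}nez Alonso, A.B. Shabat, Energy-dependent potentials revisited: a universal hierarchy of hydrodynamic type, arXiv:nlin/0202008; Towards a theory of differential constraints of a hydrodynamic hierarchy, arXiv:nlin/0310036.

\bibitem{Mikh} V.G. Mikhal\"{e}v, On the Hamiltonian formalism for Korteweg--de Vries type hierarchies, Funct. Anal. Appl. \textbf{26} (1992) 140--142.

\bibitem{P03} M.V. Pavlov, Integrable hydrodynamic chains, J. Math. Phys. \textbf{44} (2003) 4134--4156.

\bibitem{P18} M.V. Pavlov, Integrability of exceptional hydrodynamic type systems, arXiv:1802.05202.

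\bibitem{Tsar} S.P. Tsarev, The geometry of Hamiltonian systems of hydrodynamic type. The generalized hodograph method, Math. USSR Izv. \textbf{37} (1991) 397--419.

\bibitem{XF} L. Xue, E.V. Ferapontov, Quasilinear systems of Jordan block type and the mKP hierarchy, arXiv:2001.03601.

\end{thebibliography}

\end{document}
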